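# A quarter-turn proof of the normal approximation bounds for exponential-family posteriors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer, Gaunt, Reinert and Swan bounded the Wasserstein and total variation distances between a standardised exponential-family posterior and the normal law, using Stein's method. We give a short, self-contained proof. Their three bounds all follow from one inequality, obtained by rotating the product of the posterior density and a Gaussian density through a quarter turn. No equation is solved, and no test function is differentiated or smoothed. The proof removes a factor $\sqrt d$ from their Wasserstein bound and, for $d\ge2$, a factor $2$ from their total variation constant. The resulting constants are optimal. We also correct a boundary coefficient in their one-dimensional statement, which is false as printed.

## 1. The theorem

Throughout, $N$ is a standard normal vector in $\mathbb R^d$ with density $\gamma$, and $|\cdot|$ is the Euclidean norm. The distances $d_{\rm W}(X,N)$ and $d_{\rm TV}(X,N)$ are the suprema of $|\mathbb E\phi(X)-\mathbb E\phi(N)|$ over 1-Lipschitz functions and over indicators of Borel sets, respectively.

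For a compact set $D$ with piecewise smooth boundary, $\nu$ is the outer unit normal and $\sigma$ is surface measure on $\partial D$. When $d=1$, $\sigma$ is counting measure.

**Setting.** The posterior of the natural parameter in an exponential family has density
$$
g(\theta)\propto\exp\big(b\cdot\theta-\lambda(\theta)\big),\qquad \theta\in\Theta\subseteq\mathbb R^d .
$$
Here $b$ is the sum of the sufficient statistics, and $\lambda$ is the sum of the log-partition functions minus the log-prior. We use only the following parts of Assumption A of [1]. The set $\Theta$ is open and convex. The function $\lambda$ is twice differentiable, so $g$ is positive and $C^1$ on $\Theta$. Finally,
$$
\int_\Theta \operatorname{div}(g\nabla f)\,d\theta=0
\quad\text{for every $f$ with bounded first and second derivatives.}\tag{B}
$$

Fix $\theta_0\in\Theta$ and a symmetric positive definite matrix $K$, and put $J=K^{-1}$. For $\theta\sim g$, the vector $X=K(\theta-\theta_0)$ has density
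$$
p(x)=\det J\; g(\theta_0+Jx)\qquad\text{on }\Omega=K(\Theta-\theta_0).
$$
The set $\Omega$ is open and convex and contains $0$. Define
$$
m=\max_i|Je_i|,\qquad a=\nabla\lambda(\theta_0)-b,\qquad M=\nabla^2\lambda(\theta_0)-K^2,
$$
$$
T_{ijk}(z)=\int_0^1(1-s)\,\partial^3_{ijk}\lambda(\theta_0+sz)\,ds,
$$
$$
R(z)=\sum_i|a_i|+\sum_{i,j}|M_{ij}z_j|+\sum_{i,j,k}|T_{ijk}(z)z_jz_k|,
\qquad
\Delta(D)=\mathbb E\big[R(JX)\,\mathbf 1_D(X)\big].
$$
Integrals are Lebesgue integrals, and $R(z)=\infty$ if one of the integrals $T_{ijk}(z)$ does not converge absolutely.

In the notation of [1], $X=\theta^\star$, $m=\|\mathbf F\|_{\rm diag}$ and $\Delta(D)=\Delta_3(\lambda,\theta_0,\mathbf K\mid D)$. Their tensor $\Upsilon^3$ is our $T$, because $\mathbb E[Y_1h(Y_1Y_2)]=\int_0^1(1-s)h(s)\,ds$ for independent $Y_1,Y_2$ uniform on $(0,1)$.

**Theorem.**

*(i) If $\lambda$ is three times differentiable on $\Theta$, then*
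$$
d_{\rm W}(X,N)\le m\,\Delta(\Omega),\qquad
d_{\rm TV}(X,N)\le \sqrt{\pi/8}\;m\,\Delta(\Omega).\tag{1}
$$

*(ii) Let $D\subset\Omega$ be compact with piecewise smooth boundary. Suppose that $\lambda$ is three times differentiable at the points $\theta_0+sJx$, for $x\in D$ and $0\le s\le1$. Then*
$$
d_{\rm TV}(X,N)\le \sqrt{\pi/8}\,\Big(m\,\Delta(D)+\int_{\partial D}p\,d\sigma\Big)+\mathbb P(X\notin D).\tag{2}
$$

The points listed in (ii) are those at which the definition of $\Delta(D)$ evaluates the third derivative, both here and in [1]. If $D$ is star-shaped about $0$, they form the set $\theta_0+JD$.

## 2. Previous results and what is new

**The original statement.** Theorem 1 of [1] is the theorem above with three differences.

- Its Wasserstein bound has an extra factor $\sqrt d$.
- For $d\ge2$, it has $\sqrt{\pi/2}$ in place of $\sqrt{\pi/8}$.
- It has $A_d\sup_{\partial D}p$ in place of $\int_{\partial D}p\,d\sigma$, where $A_d=\sigma(\partial D)$ for $d\ge2$ and $A_1=1$.

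Thus (1) and (2) imply every assertion of that theorem except the value $A_1=1$. Section 4 gives a counterexample to that value. By (2), the assertion holds with $A_1=\sigma(\partial D)$, as in the other dimensions. For an interval this is $2$.

**The original proof.** The proof in [1] runs through nine lemmas and rests on the Stein equation
$$
\operatorname{div}\nabla f-x\cdot\nabla f=\phi-\mathbb E\phi(N).
$$
It treats three cases separately:

- For $d=1$, it imports bounds on the solution from Ernst and Swan.
- For Lipschitz $\phi$, it imports existence and regularity results of Gallouët, Mijoule and Swan, of Goldstein and Rinott, and of Chatterjee and Meckes.
- For indicators, it smooths $\phi$, imports Götze's solution of the smoothed equation, proves a gradient bound for it, and removes the smoothing by an inequality from Bhattacharya and Holmes.

A further conditioning argument gives the local bound. I know of no other proof of the theorem in the literature.

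**Related inequalities.** Put
$$
\rho(x)=\nabla\log p(x)+x.
$$
For smooth positive densities on all of $\mathbb R^d$, two relevant inequalities are known.

The bound $d_{\rm TV}\le\sqrt{\pi/8}\,\mathbb E|\rho(X)|$ is Pisier's Gaussian $L^1$ Poincaré inequality [2], applied to $p/\gamma$. Its proof by rotation is due to Maurey and Pisier; see [3, §1]. The rotation used below is their idea.

The bound $d_{\rm W}\le\mathbb E|\rho(X)|$ is a case of [4, Theorem 5.2], which builds on comparison of diffusions. For related bounds by Stein's method and by semigroup gradient estimates, see [5] and [6].

A proof assembled from these results would need two separate arguments. It would then still have to deal with $\partial D$, with $\partial\Theta$, and with the meaning of (B) after the change of variables $K$.

**What is new.** The main contribution is the proof, which invokes none of these results.

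1. One rotation identity and one reflection handle both distances in every dimension. This replaces the Stein equation, its regularity theory and the smoothing inequality. No diffusion or semigroup is needed for the Wasserstein bound.
2. The same inequality gives the local and the global bounds. The boundary of $\Theta$ is disposed of by applying (B) to an explicit radial function.
3. The theorem acquires the constants known for smooth densities. We show that they are optimal within its class of posteriors, and we correct $A_1$.

Beyond basic integration theory, the proof uses only Taylor's formula and the divergence theorem.

## 3. Proof

The idea is that a quarter turn of $\mathbb R^d\times\mathbb R^d$ carries $p(x)\gamma(y)$ to $\gamma(x)p(y)$, and that $\rho$ measures the rate of change along the way.

Call a pair $(\phi,c)$ *admissible* if either

- $\phi:\mathbb R^d\to[0,1]$ is Borel and $c=\sqrt{\pi/8}$, or
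- $\phi:\mathbb R^d\to\mathbb R$ is 1-Lipschitz and $c=1$.

Write $\bar\phi=\phi-\mathbb E\phi(N)$.

**Lemma.** *Let $(\phi,c)$ be admissible, let $D$ be compact with piecewise smooth boundary, and let $q\ge0$ be $C^1$ on a neighbourhood of $D$. Then*
$$
\Big|\int_D\bar\phi\,q\,dx\Big|\le c\int_D|\nabla q+xq|\,dx+c\int_{\partial D}q\,d\sigma .\tag{3}
$$

*Proof.* Put $G=\nabla q+xq$. We first treat $q\in C^1_c(\mathbb R^d)$ on the whole space.

*Rotate.* Let $x_t=x\cos t+y\sin t$ and $y_t=y\cos t-x\sin t$. Then $\dot x_t=y_t$ and $\dot y_t=-x_t$. Since $\nabla\gamma(y)=-y\gamma(y)$,
$$
q(y)\gamma(x)-q(x)\gamma(y)
=\int_0^{\pi/2}\frac{d}{dt}\big[q(x_t)\gamma(y_t)\big]\,dt
=\int_0^{\pi/2}G(x_t)\cdot y_t\;\gamma(y_t)\,dt .
$$
Multiply by $-\phi(x)$ and integrate over $(x,y)$. For each $t$, take $(x_t,-y_t)$ as new variables. This change is orthogonal, and $x=x_t\cos t-y_t\sin t$. We obtain
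$$
\int\bar\phi\,q\,dx=\int_0^{\pi/2}\!\!\int \mathbb E\big[(G(x)\cdot N)\,\phi(x\cos t+N\sin t)\big]\,dx\,dt .\tag{4}
$$
Fubini's theorem applies because $G$ is bounded with compact support and $\phi$ grows at most linearly.

*Reflect.* Fix $x$, write $G(x)=|G(x)|\,e$ with $|e|=1$, and put $Z=e\cdot N$. The reflected vector $N'=N-2Ze$ is standard normal, and $e\cdot N'=-Z$. Hence the expectation in (4) equals
$$
\tfrac12|G(x)|\;\mathbb E\Big[Z\big(\phi(x\cos t+N\sin t)-\phi(x\cos t+N'\sin t)\big)\Big].
$$
The two values of $\phi$ differ by at most $1$ in the Borel case, and by at most $2|Z|\sin t$ in the Lipschitz case. Since $\mathbb E|Z|=\sqrt{2/\pi}$ and $\mathbb EZ^2=1$, the display has absolute value at most $|G(x)|/\sqrt{2\pi}$ or $|G(x)|\sin t$, respectively. In either case, integration over $t$ gives
$$
\Big|\int\bar\phi\,q\,dx\Big|\le c\int|\nabla q+xq|\,dx .\tag{5}
$$

*Restrict.* Now let $q$ be as in the statement. Let $\zeta$ be a smooth probability density supported in $\{|x|\le\delta\}$, and put $\chi=\zeta*\mathbf 1_D$. By the divergence theorem,
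$$
\nabla\chi(x)=-\int_{\partial D}\zeta(x-z)\,\nu(z)\,d\sigma(z).
$$
For small $\delta$ we have $\chi q\in C^1_c(\mathbb R^d)$, so (5) gives
$$
\Big|\int\bar\phi\,\chi q\,dx\Big|\le c\int\chi|G|\,dx+c\int_{\partial D}\int\zeta(x-z)\,q(x)\,dx\,d\sigma(z).
$$
As $\delta\to0$, $\chi\to\mathbf 1_D$ boundedly and almost everywhere, and the last inner integral tends to $q(z)$ uniformly on $\partial D$. This proves (3). $\square$

**Proof of the Theorem.**

*Taylor expansion.* With $z=Jx$, the formula for $p$ gives
$$
\rho(x)=-J\xi,\qquad \xi=\nabla\lambda(\theta_0+z)-b-K^2z .
$$
Taylor's formula for $h(s)=\partial_i\lambda(\theta_0+sz)$ gives
$$
\xi_i=a_i+\sum_jM_{ij}z_j+\sum_{j,k}T_{ijk}(z)z_jz_k
$$
whenever $R(z)<\infty$. (Continuity of $h''$ is not needed. The function $h+(1-s)h'$ is everywhere differentiable with integrable derivative $(1-s)h''$, which suffices for the fundamental theorem of calculus [7, Theorem 7.21].) Therefore
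$$
|\rho(x)|\le\sum_i|\xi_i|\,|Je_i|\le m\,R(Jx).\tag{6}
$$
This holds on $\Omega$ in case (i) and on $D$ in case (ii).

*Part (ii).* Apply (3) with $q=p$ and $\phi$ an indicator. Since $\nabla p+xp=p\rho$ and $|\bar\phi|\le1$,
$$
|\mathbb E\bar\phi(X)|\le\sqrt{\pi/8}\,\Big(\int_D|\rho|\,p\,dx+\int_{\partial D}p\,d\sigma\Big)+\mathbb P(X\notin D).
$$
Together with (6), this is (2).

*Part (i).* By (6), we may assume $\mathbb E|\rho(X)|<\infty$. For $\varepsilon>0$ put
$$
w(x)=(1+\varepsilon^2|Jx|^2)^{-1/2},\qquad q=wp .
$$
Then $0<w\le1$ and $|\nabla w|\le\varepsilon\|J\|$, where $\|J\|$ is the operator norm. Also, $\bar\phi w$ is bounded for every admissible pair.

The function $f(\theta)=\varepsilon^{-2}(1+\varepsilon^2|\theta-\theta_0|^2)^{1/2}$ has bounded first and second derivatives. Its gradient at $\theta=\theta_0+Jx$ is $w(x)(\theta-\theta_0)$. Since $(\theta-\theta_0)\cdot\nabla_\theta=x\cdot\nabla_x$, condition (B) for this $f$ reads
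$$
\int_\Omega\operatorname{div}(xq)\,dx=0 .
$$

Choose convex polytopes $D_1\subset D_2\subset\cdots$ with union $\Omega$, all containing a fixed ball $\{|x|\le r\}$ with $r>0$. For example, take convex hulls of growing finite sets of rational points of $\Omega$. On each facet, convexity gives $x\cdot\nu\ge r$. Hence, as $\ell\to\infty$,
$$
0\le r\int_{\partial D_\ell}q\,d\sigma\le\int_{\partial D_\ell}q\;x\cdot\nu\,d\sigma=\int_{D_\ell}\operatorname{div}(xq)\,dx\longrightarrow0 .
$$
Apply (3) on $D_\ell$ and let $\ell\to\infty$. Since $\nabla q+xq=p\,(w\rho+\nabla w)$, we get
$$
\big|\mathbb E[\bar\phi(X)w(X)]\big|\le c\,\big(\mathbb E|\rho(X)|+\varepsilon\|J\|\big).
$$
Now let $\varepsilon\downarrow0$, so that $w\uparrow1$. The choice $\phi(x)=|x|$ gives $\mathbb E|X|<\infty$ by monotone convergence. Dominated convergence then gives
$$
|\mathbb E\bar\phi(X)|\le c\,\mathbb E|\rho(X)|
$$
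for every admissible pair. Together with (6), this is (1). $\blacksquare$

**Remark.** For smooth $\phi$ with bounded gradient, $\int_0^{\pi/2}\mathbb E[N\phi(x\cos t+N\sin t)]\,dt$ is minus the gradient of the usual solution of the Stein equation. So (4) is dual to the identity used in [1]. Stein's method has to differentiate this vector field, which is why it needs regularity theory and smoothing. In (4), the only derivative falls on the density, which is differentiable by hypothesis.

## 4. The constants

This section is not needed for the proof.

The prior in [1] is arbitrary and may be improper. So every positive density $g$ on $\Theta$ is a posterior: take a Bernoulli or multinomial observation with natural parameter in $\Theta$, and let the prior be $g$ divided by the likelihood.

Below we take $\theta_0=0$ and $K=I$, so that $p=g$ and $m=1$. With $V=-\log g$, we have $a=\nabla V(0)$ and $M=\nabla^2V(0)-I$, and $T$ is computed from the third derivatives of $V$. In each example $V$ is $C^3$ with positive definite Hessian. Condition (B) holds because $g$ and $\nabla g$ decay rapidly at infinity or at $\partial\Theta$. The examples therefore satisfy the assumptions of [1].

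**The Wasserstein constant in (1) is optimal for every $d$.** Take $g(x)=\gamma(x-e_1)$ on $\mathbb R^d$. Then $a=-e_1$, $M=0$ and $T=0$, so $\Delta(\Omega)=1$. The test function $x_1$ gives $d_{\rm W}(X,N)\ge1$.

**The total variation constant in (1) is optimal for every $d$.** Let $\psi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\delta,\infty)$. Put $\mu=\mathbb E\psi(N_1)$ and
$$
g(x)=\gamma(x)\,\frac{1+\varepsilon\psi(x_1)}{1+\varepsilon\mu},\qquad x\in\mathbb R^d,
$$
with $\varepsilon>0$ small enough that $\nabla^2V$ is positive definite. Here $a=0$, $M=0$, and $T_{111}$ is the only nonzero entry of $T$. Thus (6) is an equality. Since $\int\psi'=1$,
$$
\Delta(\Omega)=\frac{\varepsilon\,\mathbb E\psi'(N_1)}{1+\varepsilon\mu}\le\frac{\varepsilon}{\sqrt{2\pi}\,(1+\varepsilon\mu)} .
$$
The half-space $\{x_1\le0\}$ gives
$$
d_{\rm TV}(X,N)\ge\frac{\varepsilon\mu}{2(1+\varepsilon\mu)}\ge\mu\sqrt{\pi/2}\;\Delta(\Omega).
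$$
As $\delta\to0$, we have $\mu\to1/2$, so the coefficient tends to $\sqrt{\pi/8}$.

**The value $A_1=1$ in [1] is incorrect.** Take $\Theta=(-2,2)$, $D=[-1,1]$ and
$$
g(x)\propto\exp\Big(-\frac{x^2}{2}-L\,\frac{(|x|-1)_+^4}{2-|x|}\Big),\qquad L>0 .
$$
The function multiplied by $L$ is $C^3$ and vanishes on $D$. It is convex, since it is even and on $[1,2)$ is a product of nonnegative increasing convex functions. Hence $V''\ge1$ and $\Delta(D)=0$. The local bound of [1] would give
$$
d_{\rm TV}(X,N)\le\mathbb P(X\notin D)+\sqrt{\pi/8}\;p(1).\tag{7}
$$

Let $\alpha=\mathbb P(|N|\le1)=0.6826\ldots$. As $L\to\infty$, $p\to\gamma\mathbf 1_D/\alpha$ pointwise and in $L^1$. The left side of (7) tends to $1-\alpha>0.31$. The right side tends to $e^{-1/2}/(4\alpha)<0.23$. So (7) fails for large $L$. Deleting the denominator $2-|x|$ gives the same counterexample with $\Theta=\mathbb R$. Bound (2), which counts both endpoints, repairs the statement.
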